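\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Rem}{Remark}
\newcommand{\cO}{{\cal O}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\hb}{\hbar}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\Res}{\mathop{\rm Res}}
\begin{document}
\title{\bf The Generalized Mirror Transformation for Open Gromov-Witten Invariants of Projective Hypersurfaces in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jinzenji and Shimizu conjectured a generalized mirror transformation that converts the open virtual structure constants of a hypersurface of odd degree $k$ in $CP^{N-1}$ into its disk invariants. They proved it for disks of degree at most $5$. We prove it in every degree, with any number of insertions, for Fano, Calabi-Yau and general type hypersurfaces, whether or not the real locus is orientable. We also give a closed formula for the disk potential and compare it with the torus localization sums. For even $N$ these sums can depend on the torus weights. One shift of the variable dual to the identity class removes the dependence, and for $k\geq 3$ the shifted potential gives a solution of the open WDVV equations.
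\end{abstract}

\section{Introduction}

Open mirror symmetry for compact manifolds began with Walcher's computation of the disk invariants of the real quintic \cite{Wa}. It rests on Solomon's construction \cite{So} and was proved in \cite{PSW}. The main tool is a localization sum over graphs, in which a multiply covered half of a line is attached to a closed stable map.

Jinzenji and Shimizu \cite{JS} extended this computation to the Fermat hypersurface $M_N^k\subset CP^{N-1}$ of odd degree $k$. They introduced the open virtual structure constants as B-model counterparts of the disk invariants. Their Conjecture 2, the generalized mirror transformation, relates the two sets of numbers, and their Theorem 2 proves it in degrees $1$, $3$ and $5$. In \cite{JS2} they proposed a multi-point version, with infinitely many deformation parameters, and tested it numerically. Popa \cite{Po} proved the mirror formula for one-point disk invariants of Calabi-Yau complete intersections, which settles the case $N=k$ of Conjecture 2. For $N\neq k$ we know of no published proof beyond degree $5$. The closed string analogues are known \cite{Ir1,Ji1,Ji2}.

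The real locus of $M_N^k$ is $RP^{N-2}$. For odd $N$ it is orientable, and real Gromov-Witten theory provides invariants with a WDVV-type recursion \cite{GZ}. For even $N$ it is not orientable, and the identity class can be inserted with a non-zero result. The examples of \cite{JS} that have $N\neq k$ and a non-trivial mirror transformation, $(N,k)=(6,5),(8,7),(8,9)$, are all of this second kind.

We prove three theorems.
\begin{itemize}
\item Theorem \ref{main} is the multi-point generalized mirror transformation for all $N$, all odd $k$ and all degrees, together with a closed formula for the disk potential. It contains Conjecture 2 of \cite{JS}. The A-model numbers here are the residue integrals of \cite[Proposition 1]{JS}, continued to all degrees.
\item Theorem \ref{loc} compares these numbers with the equivariant localization sums. Conjecture 2 holds for the localization sums too. General multi-point sums, however, can depend on the weights when $N$ is even. We find a shift that removes this dependence in all degrees.
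\item Theorem \ref{assoc} shows that for $k\geq3$ the shifted potential gives a solution of the open WDVV equations and is determined by the one-point virtual structure constants. This supplies an open associativity equation of the kind asked for in \cite[Remark 1]{JS}.
\end{itemize}

The proof of Theorem \ref{main} is elementary: Lagrange inversion turns a sum over trees into a sum over chains. Resumming the vertices of localization graphs is a standard device in the closed theory \cite{Ko,Gi2}. The factorization in Section \ref{B} is a form of the Birkhoff factorization of \cite{CG,Ir1}; for its use with infinitely many parameters see \cite{Ir2}. Summing over half-edges by the residue theorem follows \cite{PZ,Po}. Corrections to the fixed point formula for $RP^{2n}\subset CP^{2n}$ were studied by other means in \cite{NZ}.

As in \cite{JS,Po}, disk invariants are defined here by fixed point formulas. We do not construct them geometrically for even $N$. In that case we identify the shifted potential with actual curve counts only for the cubic surface. The multiple covering conjecture of \cite{JS} is not addressed.

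Section \ref{B} sets up the B-model. Section \ref{OVSC} gives the definitions and states the theorems, and Section \ref{DATA} contains examples. The three theorems are proved in Sections \ref{PROOF}, \ref{LOC} and \ref{WDVV}.

\section{B-model Computation}\label{B}

Throughout, $N\geq4$, $k$ is a positive odd integer, and $m$ runs over the positive odd integers. The sign $\oint$ includes a factor $1/(2\pi\sqrt{-1})$ for each variable. We put $t(z)=\sum_{a\geq0}t_az^a$ and $\pa_a=\pa/\pa t_a$.

A {\it series} is a formal power series in $q$ and the deformation parameters. Integrals and expansions are taken coefficient by coefficient. A series is {\it polynomial} if each coefficient is a polynomial in the remaining variables. The symbol $x(z)$ denotes a polynomial series that vanishes when $q$ and all the parameters vanish. Expansions in $\hb$ are at $\hb=\infty$ unless we say otherwise. We write $[\ ]_+$ for the polynomial part in $\hb$ and $[\ ]_-$ for the rest. Our formulas are homogeneous for
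\[
\deg z=\deg\hb=1,\qquad \deg q=N-k,\qquad \deg t_a=1-a.
\]

Define
\begin{gather*}
I_d(z,\hb)=\frac{\prod_{r=1}^{kd}(kz+r\hb)}{\prod_{r=1}^{d}(z+r\hb)^N},\qquad
(\cI V)(z,\hb)=\sum_{d\geq0}q^dI_d(z,\hb)\,V(z+d\hb,\hb),\\
T_m(\hb)=\frac{\prod_{r\leq km}(r\hb/2)}{\prod_{r\leq m}(r\hb/2)^N}.
\end{gather*}
The products in $T_m$ are over positive odd $r$. The variable $z$ is free: we do not impose $z^N=0$. Directly from the definitions,
\begin{equation}
T_m(\hb)\,I_d(m\hb/2,\hb)=T_{m+2d}(\hb).\label{TI}
\end{equation}

\begin{lem}\label{fact}
(i) Fix $x$. For each polynomial series $p(z)$ there is a unique polynomial series $P(z,\hb)$ with $\cI(e^{x(z)/\hb}P)=p(z)+O(\hb^{-1})$. We denote it by $P^a$ when $p=z^a$, and we define the mirror map $\tau^x(z)$ by
\[
\cI(e^{x(z)/\hb}P^0)=1+\tau^x(z)/\hb+O(\hb^{-2}).
\]
(ii) There is a unique $x$ with $\tau^x=t$. For this $x$, the series $U=e^{x(z)/\hb}P^0$ satisfies
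\begin{equation}
\hb\pa_aU=e^{x(z)/\hb}P^a,\qquad \hb\pa_0U=U,\qquad \hb\pa_1U=(z+\hb q\pa_q)U.\label{dU}
\end{equation}
\end{lem}
{\it proof)} Put
\[
K(z,\hb)=I_1(z,\hb)\exp\frac{x(z+\hb)-x(z)}{\hb},\qquad S=e^{-x(z)/\hb}\,\cI(e^{x(z)/\hb}P).
\]
Since $I_{d+1}(z,\hb)=I_1(z,\hb)I_d(z+\hb,\hb)$, the series $S$ is the unique solution of
\begin{equation}
S(z,\hb)=P(z,\hb)+qK(z,\hb)S(z+\hb,\hb).\label{rec}
\end{equation}
The denominators of its coefficients are products of factors $z+r\hb$ with $r\geq1$. The condition in (i) is equivalent to $S=p+O(\hb^{-1})$, that is, to
\[
S=p+q[K\,S(z+\hb,\hb)]_-,\qquad P=p-q[K\,S(z+\hb,\hb)]_+ .
\]
These equations determine $S$ and $P$ order by order in $q$. This proves (i). We write $S^a$ for the series $S$ that belongs to $P^a$.

The difference $\tau^x-x$ is the coefficient of $\hb^{-1}$ in $S^0$. Modulo $q^{j+1}$ it depends only on $x$ modulo $q^j$. Hence $\tau^x=t$ has a unique solution. Each expression in (\ref{dU}) is $e^{x/\hb}$ times a polynomial series. The operators $\pa_a$ and $z+\hb q\pa_q$ commute with $\cI$, and $\cI U=1+t(z)/\hb+O(\hb^{-2})$. So (\ref{dU}) follows from the uniqueness in (i). $\Box$

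\medskip
For the series $x$ of part (ii) we define
\[
W(t)=x(0)=t_0+O(q).
\]
Setting $\hb=0$ in $e^{-x/\hb}\hb\pa_aU$ gives
\begin{equation}
P^a(z,0)=P^0(z,0)\,\pa_ax(z),\label{dx}
\end{equation}
and $P^0=1+O(q)$ is invertible. In the same way, (\ref{dU}) gives $\pa_0W=1$ and $\pa_1W=q\pa_qW$. We write $t-W$ for the point obtained from $t$ by replacing $t_0$ with $t_0-W(t)$. Thus $W(t-W)=0$.

\section{Open Virtual Structure Constants}\label{OVSC}

We use the functions of \cite{JS},
\[
e^k(z,w)=\prod_{j=0}^k\bigl(jz+(k-j)w\bigr),\qquad
f_m(z)=\frac2m\cdot\frac{\prod_{r\leq km}(rz/m)}{\prod_{r<m}(rz/m)^N}\quad(r\mbox{ positive and odd}).
\]
They are related to those of Section \ref{B} by
\begin{equation}
\frac{e^k(z,w)}{kz\,w^N}=I_1(z,w-z),\qquad f_m(z)\frac{dz}{z^N}=T_m(\hb)\,d\hb\quad\mbox{for } z=\frac{m\hb}2.\label{dict}
\end{equation}
Fix the radii $\rho_0=1/8$ and $\rho_i=1-2^{-i}$ for $i\geq1$. They increase and satisfy
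\begin{equation}
3\rho_0<\rho_1,\qquad \rho_{i-1}+\rho_{i+1}<2\rho_i.\label{radii}
\end{equation}
For $j\geq1$ put
\[
C_j=\prod_{i=1}^j\frac{e^k(z_{i-1},z_i)}{kz_{i-1}}\exp\frac{x(z_i)-x(z_{i-1})}{z_i-z_{i-1}}\ \cdot\ \prod_{i=1}^{j-1}\frac1{2z_i-z_{i-1}-z_{i+1}}.
\]

\begin{defi}
With $z_i$ integrated over $|z_i|=\rho_i$, the closed and open virtual structure constants are
\begin{align*}
w(\cO_{h^a}\cO_{h^b}|x)_{0,j}&=\oint\prod_{i=0}^j\frac{dz_i}{z_i^N}\;kz_0^{a+1}\,C_j\,z_j^b,\\
w_{disk}(\cO_{h^a}|x)&=\sum_mq^{m/2}\oint\frac{dz_0}{z_0^N}f_m(z_0)\,e^{mx(z_0)/(2z_0)}\\
&\qquad\times\Bigl(z_0^a+\sum_{j\geq1}q^j\oint\prod_{i=1}^j\frac{dz_i}{z_i^N}\,\frac{C_j\,z_j^a}{\frac2mz_0+z_0-z_1}\Bigr).
\end{align*}
At $x=0$ we write them as $w(\cO_{h^a}\cO_{h^b})_{0,j}$ and $\sum_{d\geq1}w_{disk}^{N,k}(\cO_{h^a})_{2d-1}q^{d-1/2}$.
\end{defi}

At $x=0$ the integrands are those of \cite{JS}. The parameters $x_b$ in $x(z)=\sum x_bz^b$ record further insertions, following \cite{JS2}.

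Our contours reproduce the iterated residues of \cite{JS}. To see this, integrate in the order $z_0,z_1,\dots$. By (\ref{radii}), the only pole inside the $z_0$-circle is $0$. Inductively, once $z_0,\dots,z_{i-1}$ are removed, the possible poles in $z_i$ are
\[
0,\qquad \tfrac{l}{l+1}z_{i+1}\ \ (1\leq l\leq i),\qquad 2z_{i+1}-z_{i+2}.
\]
Those of the second kind come from the factor $2z_i-z_{i-1}-z_{i+1}$. Concavity of the radii puts the first two kinds inside $|z_i|=\rho_i$ and the last one outside. This is the prescription of \cite{JS}.

We turn to the A-model. Let $\Gamma$ be a rooted tree with a variable $z_v$ at each vertex, and with $z_0$ at the root. A vertex $v$ has one flag of weight $\om=z_v-z_{v'}$ for each neighbor $v'$. The root has one more flag, of weight $2z_0/m$. Let ${\rm val}(v)$ be the number of flags at $v$. Let $\Pi_v$ be the product of their weights, and $\Sigma_v$ the sum of the reciprocals of their weights.

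\begin{defi}\label{Adef}
We set
\begin{align*}
\Bigl\langle\prod_{i=1}^n\cO_{h^{a_i}}\Bigr\rangle_{disk,2d-1}
=\sum_{m,\Gamma}\frac1{|{\rm Aut}\,\Gamma|}&\oint\prod_v\frac{dz_v}{z_v^N}\;f_m(z_0)\prod_{v\to v'}\frac{e^k(z_v,z_{v'})}{kz_v}\\
&\times\prod_v\frac{\Sigma_v^{{\rm val}(v)-3}}{\Pi_v}\;\prod_{i=1}^n\Bigl(\sum_vz_v^{a_i}\Sigma_v\Bigr).
\end{align*}
The sum is over $m$ and rooted trees $\Gamma$ with $d-\frac{m+1}2$ edges. Edges $v\to v'$ point away from the root. A vertex at distance $i$ from the root is integrated over $|z_v|=\rho_i$.
\end{defi}

The vertex factor is Kontsevich's \cite{Ko}. It equals $\om$ at a vertex with one flag, and $1/(\om_1+\om_2)$ at a vertex with two. For $2d-1=1,3,5$ there are one, two and four summands, and they are term by term the integrals of \cite[Proposition 1]{JS}. By homogeneity the number vanishes unless
\begin{equation}
\sum_{i=1}^n(a_i-1)=\frac{N-5+(N-k)(2d-1)}2.\label{dim}
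\end{equation}
The disk potential and its shift are
\[
F(t)=\sum_{d\geq1,\ n\geq0}\frac{q^{d-1/2}}{n!}\bigl\langle(\cO_{t(h)})^n\bigr\rangle_{disk,2d-1},\qquad G(t)=F(t-W).
\]

\begin{theorem}\label{main}
{\bf (Generalized Mirror Transformation)} For all $N$ and all odd $k$,
\begin{equation}
F(t)=\Res_{\hb=0}\ \hb\sum_mq^{m/2}\,T_m(\hb)\,U(m\hb/2,\hb).\label{closed}
\end{equation}
For every $x$ and every $a\geq0$,
\begin{gather}
\tau^x(z)=x(z)+\frac1k\sum_{j\geq1}\sum_{c\geq0}q^j\,w(\cO_{h^{N-2-c}}\cO_{h^0}|x)_{0,j}\,z^c,\label{mm}\\
w_{disk}(\cO_{h^a}|x)=(\pa_aF)(\tau^x).\label{gmtx}
\end{gather}
\end{theorem}

At $x=0$, homogeneity leaves only $c=1+(k-N)j$ in (\ref{mm}). The Taylor expansion of (\ref{gmtx}) then gives Conjecture 2 of \cite{JS}, with its sum over partitions written as a sum over ordered tuples.

\begin{cor}\label{conj}
For all $N$, odd $k$, $d\geq1$ and $a\geq0$,
\begin{align*}
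w_{disk}^{N,k}(\cO_{h^a})_{2d-1}=\sum_{l\geq0}\frac1{l!}\sum_{\substack{d_1,\dots,d_l\geq1\\ f=d_1+\dots+d_l<d}}
&\Bigl\langle\cO_{h^a}\prod_{j=1}^l\cO_{h^{1+(k-N)d_j}}\Bigr\rangle_{disk,2d-2f-1}\\
&\times\prod_{j=1}^l\frac{w(\cO_{h^{N-3-(k-N)d_j}}\cO_{h^0})_{0,d_j}}k .
\end{align*}
Terms with $1+(k-N)d_j<0$ are omitted.
\end{cor}

Next we recall the localization sums. The torus compatible with the real structure has weights
\[
(\la_1,\dots,\la_N)=(\mu_1,-\mu_1,\mu_2,-\mu_2,\dots),\qquad\mbox{with }\la_N=0\mbox{ if $N$ is odd},
\]
where the $\mu_j$ are independent variables of degree $1$. A superscript $\la$ means that every $N$-th power $y^N$ in the denominators of $I_d$, $T_m$ and $f_m$ is replaced by $\prod_j(y-\la_j)$. Lemma \ref{fact} holds with the same proof over ${\mathbb Q}[\mu]$. It gives $U^\la$ and $W^\la$, which reduce to $U$ and $W$ at $\mu=0$.

Let $V_d$ be the bundle on $\overline M_{0,n+1}(CP^{N-1},d)$ whose fiber consists of the sections of the pull-back of $\cO(k)$ that vanish at the $0$-th marked point. The equivariant twisted $J$-function is
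\[
J^\la(t,\hb)=1+\frac{t(h)}\hb+\sum_{d>0\ {\rm or}\ n\geq2}\frac{q^d}{n!}\,ev_{0*}\Bigl(\frac{e(V_d)\prod_{j=1}^nev_j^*t(h)}{\hb(\hb-\psi_0)}\Bigr).
\]
Its restriction $J_i^\la$ to the fixed point $h=\la_i$ has coefficients rational in $\hb$. The localization sum of \cite{Wa,PSW,Po}, in the normalization of \cite{JS}, is
\begin{equation}
F^\la(t)=\sum_mq^{m/2}\sum_{i:\,\la_i\neq0}\frac{f_m^\la(\la_i)}{\prod_{j\neq i}(\la_i-\la_j)}\cdot\frac{2\la_i}m\,J_i^\la\Bigl(t,\frac{2\la_i}m\Bigr).\label{Floc}
\end{equation}
We denote its Taylor coefficients by $\langle\cdots\rangle^\la_{disk,2d-1}$. Put $\kappa=\frac{k+3}2$ for even $N$, and $\kappa=\frac{k+1}2$ for odd $N$.

\begin{theorem}\label{loc}
(i) There is a series $\Phi^\la$ with coefficients in ${\mathbb Q}[\mu]$, equal to $F$ at $\mu=0$, such that $F^\la-\Phi^\la$ is divisible by $q^{1/2}(W^\la)^{\kappa+1}$. In particular, $F^\la(t-W^\la)$ has coefficients in ${\mathbb Q}[\mu]$ and equals $G$ at $\mu=0$.

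(ii) Assume (\ref{dim}). Then $\langle\prod\cO_{h^{a_i}}\rangle^\la_{disk,2d-1}=\langle\prod\cO_{h^{a_i}}\rangle_{disk,2d-1}$ in each of the following cases:

\quad(a) at most $\kappa+1-d$ of the $a_i$ are $0$;

\quad(b) $N$ is odd and at most $\kappa$ of the $a_i$ are even.

(iii) Let $a=\frac{N-3+(N-k)(2d-1)}2\geq0$. Then Corollary \ref{conj} also holds with $\langle\cdots\rangle^\la$ in place of $\langle\cdots\rangle$.

(iv) Let $N$ be even and $k<2N$. For the insertions $(\cO_{h^0})^\kappa(\cO_{h^2})^{2N-k-1}$, which satisfy (\ref{dim}) with $d=2$,
\[
\langle\cdots\rangle^\la_{disk,3}-\langle\cdots\rangle_{disk,3}
=\frac{k!\,k!!}{2^{(k+1)/2}}\cdot\frac{H_{N/2}(\mu_1^2,\dots,\mu_{N/2}^2)}{\prod_j(-\mu_j^2)}.
\]
Here $H_r$ is the complete symmetric polynomial of degree $r$. So this localization sum depends on the weights, and the bound in (a) is sharp in degree $3$.
\end{theorem}

For the last theorem, let $h^a*h^b=\sum_ec_{ab}^eh^e$ be the big quantum product of $M_N^k$ on the span of $1,h,\dots,h^{N-2}$. Subscripts on $F,G,W,\Omega$ denote partial derivatives.

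\begin{theorem}\label{assoc}
Let $k\geq3$.

(i) $G$ and $W$ do not depend on $t_c$ for $c\geq N-1$. Moreover $G_0=0$ and $G_1=q\pa_qG$.

(ii) The series $\Omega(t,s)=G(t)+sW(t)$ satisfies the open WDVV equations of \cite{HS,ST}. That is, for $0\leq a,b,c\leq N-2$,
\begin{gather}
\sum_ec_{ab}^e\Omega_{ec}+\Omega_{ab}\Omega_{sc}=\sum_ec_{cb}^e\Omega_{ea}+\Omega_{cb}\Omega_{sa},\label{O1}\\
\sum_ec_{ab}^e\Omega_{es}+\Omega_{ab}\Omega_{ss}=\Omega_{as}\Omega_{bs}.\label{O2}
\end{gather}

(iii) For $1\leq a\leq N-2$ we have $G_a(\tau^0)=w_{disk}(\cO_{h^a}|0)$. Given the closed string data $c_{ab}^e$, $W$ and $\tau^0$, these identities together with (i) and (\ref{O1}) determine $G$.
\end{theorem}

\section{Numerical Data}\label{DATA}

By Theorem \ref{main}, $w_{disk}^{N,k}(\cO_{h^a})_3$ is the sum of two residues, with $m=3$ and $m=1$. They involve only
\[
P^a=z^a-q\,Q(z,\hb)+O(q^2),\qquad Q=[I_1(z,\hb)(z+\hb)^a]_+ .
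\]
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
$(N,k,a)$ & $Q$ & $w_{disk}^{N,k}(\cO_{h^a})_3$\\ \hline
$(4,3,2)$ & $6\hb+21z$ & $210-198=12$\\ \hline
$(6,5,3)$ & $120\hb^2+1010z\hb+2235z^2$ & $150150-142050=8100$\\ \hline
$(8,9,1)$ & $362880\hb^2+6699024z\hb$ & $195206261250-104563531800$\\
 & $\quad+40475052z^2$ & $\quad=90642729450$\\ \hline
\end{tabular}
\end{center}
The last two values agree with \cite[Section 4]{JS}. For the cubic surface, Theorem \ref{assoc} can be made explicit.

\begin{prop}\label{cubic}
For $(N,k)=(4,3)$, with $\tilde q=qe^{t_1}$,
\[
G=3\sum_{n\geq0}(n+\tfrac12)^{n-2}\,\tilde q^{\,n+1/2}\frac{(6t_2)^n}{n!},\qquad
W=t_0-6\sum_{n\geq0}(n+1)^{n-2}\,\tilde q^{\,n+1}\frac{(6t_2)^n}{n!}.
\]
\end{prop}

The proof is in Section \ref{WDVV}. Since $h^2$ is three times the point class, we write
\[
G=4\sum_n{\sf N}_{2n+1,0}\,\tilde q^{\,n+1/2}\frac{(3t_2/2)^n}{n!},\qquad
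W=t_0-2\sum_n{\sf N}_{2n+2,1}\,\tilde q^{\,n+1}\frac{(3t_2/2)^n}{n!}.
\]
Then ${\sf N}_{2n+1,0}=3\cdot4^{n-1}(n+\frac12)^{n-2}$ and ${\sf N}_{2n+2,1}=3\cdot4^n(n+1)^{n-2}$. These are the signed counts found by Finashin and Kharlamov \cite{FK}. They count real rational curves on a real cubic surface through $n$ conjugate pairs of points and zero or one real point.

The shift is needed for this agreement. The unshifted number is $\langle\cO_{h^2}\rangle_{disk,3}=-6$, which would correspond to ${\sf N}_{3,0}=-1$ instead of $2$. A signed count cannot be odd here, because $84$ complex rational cubics pass through two general points of the surface.

\section{Proof of the Generalized Mirror Transformation in All Degrees}\label{PROOF}

\subsection{Chains}

\begin{lem}\label{cauchy}
For $\rho>|z|$,
\[
z^a+q\oint_{|z+u|=\rho}\frac{K(z,u)S^a(z+u,u)}{\hb-u}\,du=
\begin{cases}S^a(z,\hb)&\mbox{if }|z+\hb|>\rho,\\ P^a(z,\hb)&\mbox{if }|z+\hb|<\rho.\end{cases}
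\]
\end{lem}
{\it proof)} By (\ref{rec}),
\[
qK(z,u)S^a(z+u,u)=\bigl(S^a(z,u)-z^a\bigr)-\bigl(P^a(z,u)-z^a\bigr).
\]
The first bracket vanishes at $u=\infty$, and its poles $u=-z/r$ lie inside the contour. The second bracket is polynomial in $u$. Apply Cauchy's formula to each. $\Box$

\medskip
Take $z=z_i$, $\hb=z_i-z_{i-1}$ and $\rho=\rho_{i+1}$, with $i\geq1$. Then $|z+\hb|=|2z_i-z_{i-1}|>\rho$ by (\ref{radii}), so the first case of the lemma applies. We may therefore substitute the lemma into itself repeatedly. Using (\ref{dict}), we obtain for $|z_0|=\rho_0$
\begin{equation}
z_0^a+\sum_{j\geq1}q^j\oint\prod_{i=1}^j\frac{dz_i}{z_i^N}\,\frac{C_j\,z_j^a}{\hb+z_0-z_1}=
\begin{cases}S^a(z_0,\hb)&\mbox{if }|z_0+\hb|>\rho_1,\\ P^a(z_0,\hb)&\mbox{if }|z_0+\hb|<\rho_1.\end{cases}\label{chain}
\end{equation}

In the first case take $a=0$ and extract the coefficient of $\hb^{-1}z_0^c$. This gives (\ref{mm}).

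The second case applies to $\hb=2z_0/m$, because $3\rho_0<\rho_1$. Together with (\ref{dict}) it gives
\[
w_{disk}(\cO_{h^a}|x)=\Res_{\hb=0}\sum_mq^{m/2}T_m(\hb)\,\bigl(e^{x(z)/\hb}P^a(z,\hb)\bigr)\Big|_{z=m\hb/2}.
\]
By (\ref{dU}), this is the $t_a$-derivative of the right side of (\ref{closed}), evaluated at $t=\tau^x$. So (\ref{gmtx}) will follow from (\ref{closed}).

\subsection{Trees}

In the generating function $F$, the insertions in Definition \ref{Adef} sum to $\prod_ve^{t(z_v)\Sigma_v}$. For $|z|=\rho_i$, let $A_i(z,\hb)$ be the corresponding sum over all rooted trees, with a factor $q$ for each edge and the following changes:
\begin{itemize}
\item the root variable is $z$, it is not integrated, and the factor $f_m(z)/z^N$ is left out;
\item the extra flag at the root has weight $\hb$;
\item a vertex at distance $l$ from the root is integrated over the circle of radius $\rho_{i+l}$.
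\end{itemize}
For $i\geq1$ we consider $A_i$ in the region $|z+\hb|>\rho_{i+1}$. For $i=0$ we consider it in the region $|z+\hb|<\rho_1$, $\hb\neq0$. Then
\begin{equation}
F=\sum_mq^{m/2}\oint_{|z|=\rho_0}\frac{dz}{z^N}f_m(z)\,A_0(z,2z/m).\label{FA}
\end{equation}

Fix $i$ and $z$. For a function $\varphi(\om)$ put
\[
\cL[\varphi]=q\oint_{|z+u|=\rho_{i+1}}I_1(z,u)\,A_{i+1}(z+u,u)\,\varphi(-u)\,du .
\]
By (\ref{radii}), the arguments of $A_{i+1}$ lie in its region. Removing the root splits a tree into $n$ unordered rooted trees. Hence
\begin{equation}
A_i(z,\hb)=\sum_{n\geq0}\frac1{n!}\,\cL^{\otimes n}\Bigl[\frac{\Sigma^{n-2}e^{t(z)\Sigma}}{\hb\,\om_1\cdots\om_n}\Bigr],\qquad
\Sigma=\frac1\hb+\sum_{l=1}^n\frac1{\om_l}.\label{tree}
\end{equation}

\begin{lem}\label{lagrange}
Put $\phi(\xi)=\cL[\om^{-1}e^{\xi/\om}]$, and let $\xi$ be the unique series with $\xi=t(z)+\phi(\xi)$. Then
\[
A_i(z,\hb)=\hb\,e^{\xi/\hb}\Bigl(1-\cL\Bigl[\frac{e^{\xi/\om}}{\om(\hb+\om)}\Bigr]\Bigr).
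\]
\end{lem}
{\it proof)} Write $\theta=t(z)$ and treat it as an independent variable, keeping $\cL$ fixed. Since $\phi=O(q)$, Lagrange's formula applies:
\[
H(\xi)=H(\theta)+\sum_{n\geq1}\frac1{n!}\pa_\theta^{n-1}\bigl(H'(\theta)\phi(\theta)^n\bigr).
\]
For $H_{\rm I}(\xi)=\hb e^{\xi/\hb}$ it gives
\[
H_{\rm I}(\xi)=\sum_{n\geq0}\frac1{n!}\cL^{\otimes n}\Bigl[\frac{\Sigma^{n-1}e^{\theta\Sigma}}{\om_1\cdots\om_n}\Bigr].
\]
The function $H_{\rm II}(\xi)=\hb e^{\xi/\hb}\cL[e^{\xi/\om}/(\om(\hb+\om))]$ has derivative $\cL[\om^{-2}e^{\xi(1/\hb+1/\om)}]$. Therefore
\[
H_{\rm II}(\xi)=\sum_{n\geq1}\frac1{(n-1)!}\cL^{\otimes n}\Bigl[\frac1{\om_1}\cdot\frac{\Sigma^{n-2}e^{\theta\Sigma}}{\om_1\cdots\om_n}\Bigr].
\]
By symmetry, the first factor $1/\om_1$ may be replaced by $(\Sigma-1/\hb)/n$. Then $H_{\rm I}(\xi)-H_{\rm II}(\xi)$ is the right side of (\ref{tree}). $\Box$

\medskip
Now let $x$ be the solution of $\tau^x=t$. We claim that
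\begin{equation}
A_i=\hb\,e^{x(z)/\hb}S^0(z,\hb)\quad(i\geq1),\qquad A_0=\hb\,e^{x(z)/\hb}P^0(z,\hb)=\hb\,U.\label{claim}
\end{equation}
Suppose this holds modulo $q^j$ for all $i$, which is an empty assumption for $j=0$. Because $\cL$ carries a factor $q$, we may substitute (\ref{claim}) into $\cL$ when we compute modulo $q^{j+1}$. With $\om=-u$, the definition of $K$ and Lemma \ref{cauchy} give
\[
\phi(x(z))=-q\oint K(z,u)S^0(z+u,u)\,du=-\bigl(\tau^x(z)-x(z)\bigr)=x(z)-t(z).
\]
Hence $\xi=x(z)$ modulo $q^{j+1}$. Lemma \ref{lagrange} now reads
\[
A_i=\hb\,e^{x(z)/\hb}\Bigl(1+q\oint_{|z+u|=\rho_{i+1}}\frac{K(z,u)S^0(z+u,u)}{\hb-u}\,du\Bigr).
\]
By Lemma \ref{cauchy}, the bracket is $S^0$ for $i\geq1$ and $P^0$ for $i=0$. This proves (\ref{claim}) modulo $q^{j+1}$, and so in general.

Finally, (\ref{FA}), (\ref{claim}) and (\ref{dict}) give (\ref{closed}). Theorem \ref{main} is proved. $\Box$

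\section{Comparison with the Localization Sums}\label{LOC}

We use the genus $0$ mirror theorem in the following form.

\medskip\noindent
{\bf Closed mirror theorem.} {\it Let $x(z)$ and $P(z,\hb)$ be polynomial series over ${\mathbb Q}[\la]$ that reduce to $0$ and $1$ when the formal variables vanish. If $\cI^\la(e^{x/\hb}P)$, evaluated at $z=h$, has the form $1+\tau/\hb+O(\hb^{-2})$, then it equals $J^\la(\tau,\hb)$.}

\medskip
Indeed, $\hb\,\cI^\la(e^{x/\hb}P)$ lies on the twisted Lagrangian cone, by \cite{Gi1,CG} together with \cite[Theorem 1]{Gi3}; see also \cite[Theorem 3.3]{CK}. A point of the cone is determined by its polynomial part in $\hb$. The identity is polynomial in $\la$ at each order in $\hb^{-1}$, so it specializes to our weights. In particular,
\begin{equation}
J_i^\la(t,\hb)=\sum_{d\geq0}q^dI_d^\la(\la_i,\hb)\,U^\la(\la_i+d\hb,\hb).\label{JU}
\end{equation}

\noindent{\it proof of Theorem \ref{loc})}
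(i) Put
\[
\Theta(\hb)=\hb\sum_mq^{m/2}T_m^\la(\hb)\,U^\la(m\hb/2,\hb).
\]
The non-zero poles of $T_n^\la$ are the points $2\la_i/m$ with $\la_i\neq0$ and $m\leq n$. They are distinct and simple. We also have
\[
\Res_{\hb=2\la_i/m}T_m^\la(\hb)=\frac{f_m^\la(\la_i)}{\prod_{j\neq i}(\la_i-\la_j)}.
\]
Substitute (\ref{JU}) into (\ref{Floc}), and use (\ref{TI}), which also holds with the superscript $\la$. The term indexed by $(m,i,d)$ becomes the residue at $\hb=2\la_i/m$ of the summand of $\Theta$ with index $m+2d$. Hence $F^\la$ is the sum of the residues of $\Theta$ at its non-zero poles.

Let $\Phi^\la$ be the coefficient of $\hb^{-1}$ in the expansion of $\Theta$ at infinity. Its coefficients are polynomial in $\mu$, and it equals $F$ at $\mu=0$ by (\ref{closed}). The residue theorem gives
\begin{equation}
F^\la=\Phi^\la-\Res_{\hb=0}\Theta.\label{anomaly}
\end{equation}
Now $U^\la(m\hb/2,\hb)$ is $e^{W^\la/\hb}$ times a series polynomial in $\hb$. The function $\hb T_m^\la$ vanishes at $\hb=0$ to order $1+\frac{km+1}2$ for even $N$, and to order $1+\frac{(k-1)m}2$ for odd $N$. Both orders are at least $\kappa$. So only the powers $(W^\la)^n$ with $n\geq\kappa+1$ contribute to the residue at $0$. The last assertion of (i) follows from $W^\la(t-W^\la)=0$.

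(ii) Under (\ref{dim}), the coefficient of $\Phi^\la$ is a polynomial of degree $0$ in $\mu$. It is therefore the coefficient of $F$. It remains to show that the monomial in question does not occur in a multiple of $q^{1/2}(W^\la)^{\kappa+1}$.

In case (a) this follows from $W^\la=t_0+O(q)$. In case (b), $N-k$ is even, so $I_d^\la(-z,-\hb)=I_d^\la(z,\hb)$. By the uniqueness in Lemma \ref{fact}, $x(z)$ is odd in $z$ whenever $t(z)$ is, and then $W^\la=0$. So every monomial of $W^\la$ contains a variable $t_a$ with $a$ even. This proves (b).

(iii) There are three cases.
\begin{itemize}
\item If $N$ is odd, all the exponents $1+(k-N)d_j$ are odd. So (ii)(b) applies to every term.
\item If $N$ is even and $k>N$, then $a\geq0$ forces $2d-1\leq N-3$, so $d\leq\kappa$. Each term has at most one insertion of $h^0$, and (ii)(a) applies.
\item If $N$ is even and $k<N$, the coefficient of $q^j$ in the equivariant mirror map at $x=0$ has degree $1-(N-k)j\leq0$ in $(z,\mu)$. So this mirror map equals $\tau^0$, and $W^\la(\tau^0)=0$. By (i), $\pa_aF^\la(\tau^0)=\pa_a\Phi^\la(\tau^0)$. The coefficient of $q^{d-1/2}$ on the right has degree $0$ in $\mu$, so it equals that of $\pa_aF(\tau^0)$.
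\end{itemize}

(iv) Keep only the variables $t_0$ and $t_2$. The first order of the recursion in Lemma \ref{fact} gives $W^\la=t_0+qW^{(1)}+O(q^2)$, where
\[
W^{(1)}=-k!\oint\frac{u^ke^{t_2u}\,du}{\prod_j(u^2-\mu_j^2)}
\]
and the contour is a large circle. At $\hb=0$ we have
\[
\hb T_1^\la=\gamma\hb^\kappa+O(\hb^{\kappa+1}),\qquad \gamma=\frac{k!!}{2^{(k+1)/2}\prod_j(-\mu_j^2)}.
\]
The monomial $q^{3/2}t_0^\kappa$ in $\Res_{\hb=0}\Theta$ can arise only from the term $q^{1/2}\gamma(W^\la)^{\kappa+1}/(\kappa+1)!$. Its coefficient is $\gamma W^{(1)}/\kappa!$. Finally,
\[
\pa_2^{2N-k-1}W^{(1)}\big|_{t_2=0}=-k!\,H_{N/2}(\mu_1^2,\dots,\mu_{N/2}^2).
\]
Now (\ref{anomaly}) gives the formula. $\Box$

\section{The Open Associativity Equation}\label{WDVV}

{\it proof of Theorem \ref{assoc})}
(i) Let $c\geq N-1$. The numerator of $I_1$ contains the factor $k(z+\hb)$, so $K(z,\hb)(z+\hb)^c$ is polynomial. By (\ref{rec}),
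\[
S^c=z^c,\qquad P^c=z^c-qK(z,\hb)(z+\hb)^c .
\]
Hence $P^c(z,0)$ is divisible by $z^{\min(N-1,\,k-1)}$, and (\ref{dx}) gives
\begin{equation}
\pa_cx(z)\equiv0\pmod{z^2}\qquad(c\geq N-1).\label{z2}
\end{equation}
In particular $W_c=0$. By (\ref{TI}), formula (\ref{closed}) can be written as $F=q^{1/2}\Res_{\hb=0}\hb\,T_1(\hb)\,(\cI U)(\hb/2,\hb)$. Therefore
\[
F_c=k!!\,q^{1/2}\Res_{\hb=0}\,(\hb/2)^{\frac{k+1}2-N+c}\,e^{x(\hb/2)/\hb}.
\]
The exponent of $\hb/2$ is at least $1$, so $F_c$ is divisible by $W^2$. Thus
\begin{equation}
F_c(t-W)=F_{0c}(t-W)=0\qquad(c\geq N-1).\label{van}
\end{equation}
For every $a$ we have $G_a=F_a-F_0W_a$, with the derivatives of $F$ taken at $t-W$. This gives $G_c=0$ and $G_0=0$. Equations (\ref{dU}) and (\ref{closed}) give $F_1=q\pa_qF$. Since also $W_1=q\pa_qW$, we get $G_1=q\pa_qG$.

(ii) We have $\cI(\hb^2\pa_a\pa_bU)=\sum_{e\geq0}C_{ab}^ez^e+O(\hb^{-1})$ for some series $C_{ab}^e$. By Lemma \ref{fact},
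\begin{equation}
\hb^2\pa_a\pa_bU=\sum_{e\geq0}C_{ab}^e\,\hb\pa_eU.\label{qde}
\end{equation}
The $C_{ab}^e$ do not depend on $t_0$, because $\hb\pa_0U=U$.

From now on $t_c=0$ for $c\geq N-1$. By the closed mirror theorem at $\mu=0$ and the quantum Lefschetz principle \cite{CG}, $\cI U$ modulo $z^{N-1}$ is the $J$-function of $M_N^k$. Hence $C_{ab}^e=c_{ab}^e$ for $a,b,e\leq N-2$.

Divide (\ref{qde}) by $e^{x/\hb}$ and set $\hb=0$. Using (\ref{z2}), we obtain
\begin{equation}
\pa_ax\,\pa_bx\equiv\sum_{e\leq N-2}c_{ab}^e\,\pa_ex\pmod{z^2}.\label{hom}
\end{equation}
At $z=0$ this is $W_aW_b=\sum_ec_{ab}^eW_e$, which is (\ref{O2}). So $\chi(h^a)=W_a$ defines a character of the quantum product. Differentiating this relation gives
\[
\sum_ec_{ab}^eW_{ec}+W_{ab}W_c=W_{ab}W_c+W_{bc}W_a+W_{ac}W_b-\sum_e(\pa_cc_{ab}^e)W_e .
\]
The right side is symmetric in $a,b,c$. This proves the part of (\ref{O1}) that is linear in $s$.

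Define a linear form by $\psi(h^a)=F_{0a}(t-W)$. By (\ref{qde}), (\ref{closed}) and (\ref{van}), we have $F_{ab}(t-W)=\psi(h^a*h^b)$. Put $v_a=h^a-W_a\cdot1$. Differentiating $G_a=F_a-F_0W_a$ gives
\begin{equation}
G_{ab}=\psi(v_a*v_b)-F_0(t-W)\,W_{ab}.\label{Gab}
\end{equation}
Since $\chi$ is a character, $\sum_ec_{ab}^ev_e=v_a*v_b+W_av_b+W_bv_a$. The first term of (\ref{Gab}) therefore contributes
\[
\psi\bigl(v_a*v_b*v_c+W_a\,v_b*v_c+W_b\,v_a*v_c+W_c\,v_a*v_b\bigr)
\]
to $\sum_ec_{ab}^eG_{ec}+G_{ab}W_c$. This is symmetric in $a,b,c$. The second term contributes $-F_0(t-W)$ times the symmetric expression found above. This proves (\ref{O1}).

(iii) At $t=\tau^0$ we have $x=0$, hence $W=0$. By (\ref{gmtx}),
\[
G_a(\tau^0)=w_{disk}(\cO_{h^a}|0)-w_{disk}(\cO_{h^0}|0)\,W_a(\tau^0).
\]
If $k<N$, then $w_{disk}(\cO_{h^0}|0)=0$ by homogeneity. If $k\geq N$, then $W_a(\tau^0)=0$, because it is a series in $q$ of degree $a>0$ while $\deg q\leq0$. This proves the identity.

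For uniqueness, suppose that two solutions differ, and let $q^{m/2}g(t)$ be the lowest term of their difference. We use the convention $g_c=0$ for $c>N-2$. By (i), $g_0=0$ and $g_1=\frac m2g$. Take $s=0$ and $c=1$ in (\ref{O1}). Modulo $q$ we have $h^a*h^b=h^{a+b}$ and $W=t_0$. Hence
\[
g_{a,b+1}=\tfrac m2\,g_{a+b}\qquad(a\geq1,\ b\geq0).
\]
Also $g_a(0)=0$, because $\tau^0=O(q)$. By induction on the order, all derivatives of $g$ vanish at $0$. So $g=\frac2mg_1=0$, a contradiction. $\Box$

\medskip\noindent
{\it proof of Proposition \ref{cubic})}
Put $\nu=W_0h^2+W_1h+W_2$. The Poincar\'e pairing of $\nu$ with a class $\alpha$ is $3\chi(\alpha)$. The Frobenius property then gives $\alpha*\nu=\chi(\alpha)\nu$.

By (\ref{hom}), the map $h^a\mapsto\pa_ax(z)$ modulo $z^2$ is a ring homomorphism. Apply it to $h*\nu=\chi(h)\nu$ and compare the coefficients of $z$. Since $\pa_1x=z+O(q)$, we get $\chi(\nu)=0$, that is,
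\[
2W_2+W_1^2=0.
\]
(An equation of this form occurs in Hu's work on primitive quantum cohomology \cite{Hu}.) We have $\sum_aW_{2-a}v_a=\nu-\chi(\nu)=\nu$ and $\nu*v_1=0$. Also $\sum_aW_{2-a}W_{a1}=\frac12\pa_1\chi(\nu)=0$. So (\ref{Gab}) gives $G_{21}+W_1G_{11}=0$.

Thus both $W_1$ and $G_1$ are annihilated by $\pa_2+W_1\pa_1$. At $t_2=0$, homogeneity and the lowest degree terms give $W_1=-6\tilde q$ and $G_1=6\tilde q^{1/2}$. The method of characteristics gives
\[
W_1=-6\tilde q\,e^Y,\qquad G_1=6\tilde q^{1/2}e^{Y/2},\qquad\mbox{where }Y=6\tilde qt_2\,e^Y .
\]
Expand with $e^{\beta Y}=\sum_n\beta(n+\beta)^{n-1}(6\tilde qt_2)^n/n!$, and use $G_1=q\pa_qG$ and $W_1=q\pa_qW$. This gives the stated formulas. $\Box$

\end{document}
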